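\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ee}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\en}{\mathrm{en}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\con}{{}^{\smallfrown}}

\begin{document}

\title{Arithmetic and polynomial level sets in the density Carlson--Simpson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \textit{Mathematics Subject Classification}: 05D10, 05C05, 11B30.}
\thanks{\textit{Key words}: strong subtrees, level products, variable words, polynomial progressions.}

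\begin{abstract}
We prove that every set of words over a finite alphabet which has positive density in the sense of Furstenberg and Weiss contains
Carlson--Simpson trees whose level sets are arbitrarily long arithmetic progressions. This is a common extension of Szemer\'{e}di's
Theorem, the Furstenberg--Weiss Theorem and the density Carlson--Simpson Theorem. It yields the Furstenberg--Weiss Theorem for level
products of trees, a problem posed by Dodos and Kanellopoulos.

More generally, let $q_1,\dots,q_m$ be integer polynomials with positive leading coefficients and without constant terms. We show
that the gaps between the levels of the Carlson--Simpson tree can always be taken to be $q_1(d),\dots,q_m(d)$, for some $d\geq 1$,
if and only if $\deg q_1\geq\dots\geq\deg q_m$. For strong subtrees and their level products no condition on the degrees is needed.
Versions for Cartesian products, for infinite trees and for measurable events are also obtained.
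\end{abstract}

\maketitle


\section{Introduction}

\subsection{Overview}

Consider $N$ events in a probability space, each of measure at least $\ee>0$. If $N$ is large, then some $m+1$ of them have joint
probability bounded below in terms of $m$ and $\ee$ alone. This is an exercise in convexity. One can also require that the indices of
these events form an arithmetic progression, but this is much harder: the resulting statement is equivalent to Szemer\'{e}di's
Theorem \cite{Sz}.

P. Dodos, V. Kanellopoulos and K. Tyros extended the first of these two facts to events indexed by a homogeneous tree \cite{DKT1},
by the level product of several trees \cite{DKT3}, and by the words over a finite alphabet \cite{DKT6}. The highly correlated events
are then indexed by a strong subtree, by a level product of strong subtrees, and by a Carlson--Simpson tree respectively. The
combinatorial counterparts of these results are the density Halpern--L\"{a}uchli Theorem \cite{DKK,DKT2} and the density version
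\cite{DKT5} of the Carlson--Simpson Theorem \cite{CS}. The latter also contains the density Hales--Jewett Theorem \cite{FK}.

None of these theorems gives arithmetic information on the levels of the tree it produces, and it is natural to ask whether the
second fact extends as well. For strong subtrees of a single tree the answer is given by a theorem of H. Furstenberg and B. Weiss
\cite{FW}: a dense subset of a tall homogeneous tree contains a strong subtree whose levels form a long arithmetic progression.
A combinatorial proof was found by J. Pach, J. Solymosi and G. Tardos \cite{PST}, and a uniform version by K. Tyros \cite{Ty}.
Extensions of the results of \cite{FW} to Cartesian products of trees were obtained by K. Bulinski and A. Fish \cite{BF} and,
recently, by A. Fish and S. Skinner \cite{FS}. The extension to level products was posed as a problem by Dodos and Kanellopoulos
\cite[Problem 6]{DK}; see also the introduction of \cite{BF}. To our knowledge this problem, and with it the stronger statement for
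words, has remained open.

\subsection{The main results}

We settle both questions, and we do so for polynomial progressions. Some terminology is needed.

Let $[k]=\{1,\dots,k\}$ and let $[k]^{<N}$ be the set of words over $[k]$ of length less than $N$. Positions in a word are numbered
from $0$, and $x|n$ is the initial segment of $x$ of length $n$. The \textit{Furstenberg--Weiss measure} of a set $D$ of words is
\begin{equation}
\dd_N(D)=\frac1N\sum_{n<N}\frac{|D\cap[k]^n|}{k^n}.
\end{equation}
Let $l_0<\dots<l_m$, and let $w$ be a word of length $l_m$ over $[k]\cup\{v_0,\dots,v_{m-1}\}$ in which the variable $v_i$ occurs
for the first time at position $l_i$. Set
\begin{equation}
S(i)=\big\{w(a_0,\dots,a_{m-1})|l_i:\ a_0,\dots,a_{m-1}\in[k]\big\}.
\end{equation}
We call $S=S(0)\cup\dots\cup S(m)$ a \textit{parameter tree} with \textit{level set} $L(S)=\{l_0,\dots,l_m\}$. It is a
\textit{Carlson--Simpson tree} if, for every $i<m$, all occurrences of $v_i$ precede position $l_{i+1}$. Equivalently, a
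Carlson--Simpson tree is a set
\begin{equation} \label{e-cs}
\{t\}\cup\big\{t\con w_0(a_0)\con\cdots\con w_i(a_i):\ i<m \text{ and } a_0,\dots,a_i\in[k]\big\}
\end{equation}
where $t$ is a word and each $w_i$ is a \textit{left variable word}, that is, a word over $[k]\cup\{v\}$ which begins with the
variable $v$. Infinite Carlson--Simpson trees are defined by taking $m=\infty$ in \eqref{e-cs}.

\subsubsection{The arithmetic case}

Our first result is the following.
\begin{thm} \label{t-ap}
Let $k\geq2$, $m\geq1$ and $\delta>0$. If $N$ is sufficiently large, then every $D\subseteq[k]^{<N}$ with $\dd_N(D)\geq\delta$
contains a Carlson--Simpson tree whose level set is an arithmetic progression of length $m+1$. In other words, $D$ contains a set
of the form \eqref{e-cs} in which $w_0,\dots,w_{m-1}$ have equal lengths.
\end{thm}
When $D$ is a union of levels this is Szemer\'{e}di's Theorem. Since Carlson--Simpson trees are strong subtrees, Theorem \ref{t-ap}
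contains the Furstenberg--Weiss Theorem. It also contains \cite[Theorem B]{DKT5}, where $D$ is assumed to have density $\delta$
on an arbitrary set $L$ of $N$ levels. Indeed, filling the positions outside $L$ with random letters gives a copy of $[k]^{<N}$ in which
the expected measure of $D$ is at least $\delta$.

\subsubsection{The polynomial case}

A \textit{pattern} is a tuple $\bq=(q_1,\dots,q_m)$ of non-zero integer polynomials with positive leading coefficients and zero
constant terms. A set $\{l_0<\dots<l_m\}$ is a \textit{$\bq$-progression with step $d\geq1$} if $l_i-l_{i-1}=q_i(d)$ for every
$i\in[m]$. A single pattern is \textit{regular} if $\deg q_1\geq\dots\geq\deg q_m$. A tuple of $s\geq2$ patterns is
\textit{regular} if, within each pattern, all polynomials have the same degree.
\begin{thm} \label{t-main}
Let $k\geq2$, $s\geq1$ and $\delta>0$, and let $\bq_1,\dots,\bq_s$ be patterns of length $m$. If $N$ is sufficiently large and
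$D\subseteq([k]^{<N})^s$ has measure at least $\delta$ with respect to $\dd_N\times\dots\times\dd_N$, then there exist $d\geq1$ and
parameter trees $S_1,\dots,S_s$ such that
\[ S_1\times\dots\times S_s\subseteq D \]
and $L(S_j)$ is a $\bq_j$-progression with step $d$ for every $j\in[s]$. If $(\bq_1,\dots,\bq_s)$ is regular, then $S_1,\dots,S_s$
can be taken to be Carlson--Simpson trees.
\end{thm}
Theorem \ref{t-ap} is the case $s=1$ and $\bq=(d,\dots,d)$. If membership in $D$ depends only on the lengths of the words, then
Theorem \ref{t-main} is the multidimensional polynomial Szemer\'{e}di Theorem of V. Bergelson and A. Leibman \cite{BL}, which we use
in the proof. For $s=1$ the condition on the degrees is necessary, even for colorings.
\begin{prop} \label{p-sharp}
Let $k\geq2$ and let $\bq$ be a pattern which is not regular. Then there is a finite coloring of the words over $[k]$ for which no
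Carlson--Simpson tree whose level set is a $\bq$-progression is monochromatic.
\end{prop}
For instance, the levels of a Carlson--Simpson tree in a dense set can be required to have the form $n,n+d^2,n+d^2+d$, but not the
form $n,n+d,n+d+d^2$. No such distinction arises for level products. (Strong subtrees are recalled in \S 2.1.)
\begin{cor} \label{c-hl}
Let $b_1,\dots,b_t\geq2$, let $\bq$ be any pattern and let $\delta>0$. Suppose that $N$ is sufficiently large and that a set $D$ satisfies
\[ \frac1N\sum_{n<N}\frac{|D\cap([b_1]^n\times\dots\times[b_t]^n)|}{(b_1\cdots b_t)^n}\geq\delta. \]
Then there are strong subtrees of $[b_1]^{<N},\dots,[b_t]^{<N}$ whose level product is contained in $D$ and whose common level set
is a $\bq$-progression.
\end{cor}
For $\bq=(d,\dots,d)$ this is the Furstenberg--Weiss Theorem for level products. In the language of \cite{DKT1} we obtain the following.
\begin{cor} \label{c-ev}
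For every $k\geq2$, every pattern $\bq$ and every $\ee>0$ there exist $N$ and $\theta>0$ such that the following holds. Given events
$\{A_t:t\in[k]^{<N}\}$ in a probability space with $\mu(A_t)\geq\ee$ for all $t$, there is a parameter tree $S$ such that $L(S)$ is a
$\bq$-progression and
\[ \mu\Big(\bigcap_{t\in S}A_t\Big)\geq\theta. \]
If $\bq$ is regular, then $S$ can be taken to be a Carlson--Simpson tree.
\end{cor}

\subsubsection{The infinite case}

Theorem \ref{t-main} can be iterated. This gives the following strengthening of \cite[Theorem A]{DKT5}.
\begin{thm} \label{t-inf}
Let $D$ be a set of words over $[k]$ with $\limsup_N\dd_N(D)>0$, and let $\bq_1,\bq_2,\dots$ be regular patterns. Then $D$ contains
an infinite Carlson--Simpson tree whose level set is the union of successive blocks $L_1<L_2<\cdots$ where $L_j$ is a $\bq_j$-progression
for every $j$. In particular, the level set can be required to contain arbitrarily long arithmetic progressions.
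\end{thm}

\subsection{Outline of the proofs}

The density Carlson--Simpson Theorem supplies many level sets, but for $m\geq2$ the progressions form a vanishing proportion of all sets
of $m+1$ levels, so this is of no direct help. We proceed in the opposite order. We choose a branch and a progression first, and we
show that almost every such choice can be completed to a tree which a given coloring cannot distinguish from the branch.
\begin{thm} \label{t-ae}
Let $k\geq 2$, $r,s\geq1$ and $\ee>0$, and let $\bq_1,\dots,\bq_s$ be patterns of length $m$. Let $K$ be sufficiently large, and
let $N$ be sufficiently large in terms of $K$. Given any $r$-coloring $c$ of $([k]^{<N})^s$, choose $x_1,\dots,x_s\in[k]^N$,
$n_1,\dots,n_s\in\{0,\dots,N-1\}$ and $d\in[K]$ uniformly and independently. Then, with probability at least $1-\ee$, there are
parameter trees $S_1,\dots,S_s$ such that
\begin{enumerate}
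\item[(i)] $L(S_j)$ is the $\bq_j$-progression with step $d$ and largest element $n_j$,
\item[(ii)] $x_j|l\in S_j$ for every $l\in L(S_j)$, and
\item[(iii)] $c$ is constant on $S_1(i_1)\times\dots\times S_s(i_s)$ for all $i_1,\dots,i_s\in\{0,\dots,m\}$.
\end{enumerate}
If $(\bq_1,\dots,\bq_s)$ is regular, then the same holds with Carlson--Simpson trees.
\end{thm}
Theorem \ref{t-main} follows by applying the Bergelson--Leibman Theorem along the branches.

The trees in Theorem \ref{t-ae} are built by passing repeatedly to combinatorial subspaces, in an order dictated by Bergelson's
PET induction \cite{Be}. Each step must place the first occurrences of the variables at prescribed positions, and it must leave the
distribution of the branch almost unchanged. The following form of the Hales--Jewett Theorem meets both demands.
\begin{thm} \label{t-tile}
For all $k,r\geq1$ and $\ee>0$ there exists $M$ such that, for every $n$ and every $r$-coloring of $[k]^n$, all but at most $M$
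positions $i$ have the following property. There is a random word $w$ of length $n$ over $[k]\cup\{v\}$, in which $v$ first occurs
at position $i$, such that
\begin{enumerate}
\item[(i)] the line $\{w(a):a\in[k]\}$ is monochromatic with probability at least $1-\ee$, and
\item[(ii)] if $a\in[k]$ is uniform and independent of $w$, then the law of $w(a)$ is within $\ee$ of the uniform measure on $[k]^n$
in total variation.
\end{enumerate}
\end{thm}
Theorem \ref{t-tile} implies the density Hales--Jewett Theorem, and we prove it without using that theorem or the results of \cite{DKT5}.
The proof borrows the architecture of the ``polymath'' argument \cite{Pol} (see also \cite{DKT4}): induction on the alphabet,
correlation with an intersection of insensitive sets in the sense of S. Shelah \cite{Sh}, and tiling of such intersections by
subspaces. The difference is that we never discard any part of the space. The density increment is replaced by an energy increment
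over random subspaces, a device close in spirit to the sated extensions of T. Austin \cite{Au}. When the energy cannot be increased,
a suitable reweighting of the monochromatic lines is almost uniform.

\subsection{Organization of the paper}

Notation and auxiliary facts are collected in \S 2. Theorem \ref{t-tile} is proved in \S 3 and Theorem \ref{t-ae} in \S 4.
In \S 5 we deduce Theorem \ref{t-main}, its two corollaries and Theorem \ref{t-inf}. The coloring of Proposition \ref{p-sharp} is
described in the appendix.


\section{Background material}

For probability measures $\mu,\nu$ on a finite set we write $\|\mu-\nu\|=\max_G|\mu(G)-\nu(G)|$. This distance is convex, it is
subadditive on product measures, and it does not increase when the same (possibly random) map is applied to both measures. If $f$ takes
values in an interval of length $1$, then $|\int f\,d\mu-\int f\,d\nu|\leq\|\mu-\nu\|$. Constant polynomials have degree $0$.

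\subsection{Strong subtrees}

A \textit{strong subtree} of $[b]^{<N}$ with level set $\{l_0<\dots<l_m\}$ is a set $S=S(0)\cup\dots\cup S(m)$, where $S(0)$
consists of one word of length $l_0$, and $S(i+1)$ is formed by choosing one extension of $t\con a$ of length $l_{i+1}$ for each
$t\in S(i)$ and $a\in[b]$. The \textit{level product} of strong subtrees $S_1,\dots,S_t$ with a common level set is
$\bigcup_iS_1(i)\times\dots\times S_t(i)$.

Every parameter tree is a strong subtree, because the word $w(a_0,\dots,a_{m-1})|l_i$ determines and is determined by
$a_0,\dots,a_{i-1}$, and the next letter is $a_i$.

\subsection{Rooted subspaces}

An \textit{alphabet} is a non-empty finite set $A$ with a probability measure $\pi$ which gives positive mass to every letter.
The set $[k]$ and its powers always carry the uniform measure. If $X$ is a finite linearly ordered set, then $\pi^X$ is the product
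measure on $A^X$.

Let $Y\subseteq X$. A \textit{subspace of $A^X$ rooted at $Y$} is a map $V:A^Y\to A^X$ for which there are pairwise disjoint sets
$W_y\subseteq X$ $(y\in Y)$, the \textit{wildcard sets}, such that $\min W_y=y$, the word $V(u)$ is equal to $u(y)$ on $W_y$, and
the letters of $V(u)$ outside the wildcard sets do not depend on $u$. If $Y=\{i\}$, then $V$ is a \textit{line rooted at $i$} and we
identify its domain with $A$.

If $U$ is a subspace of $A^Y$ rooted at $Y'$, then $V\circ U$ is a subspace of $A^X$ rooted at $Y'$. Its wildcard sets are the unions
$\bigcup_{y\in W}W_y$, where $W$ is a wildcard set of $U$.

\subsection{Bias and defect}

Let $V$ be a random subspace of $A^X$ rooted at a fixed set $Y$. Its \textit{bias} is
\[ \beta(V)=\|\mathrm{law}(V(u))-\pi^X\|, \]
where $u$ has law $\pi^Y$ and is independent of $V$. We write $\beta(V\,|\,\zeta)$ for the bias of $V$ conditioned on a random variable
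$\zeta$. The \textit{coordinate subspace} $R_Y$ has wildcard sets $\{y\}$ $(y\in Y)$ and independent letters with law $\pi$ elsewhere.
Its bias is $0$.

The \textit{defect} of a coloring $c$ of $A^X$ at $Y$ is
\begin{equation}
\Delta(c,Y)=\min_V\big(\beta(V)+\pr(c\circ V\text{ is not constant})\big),
\end{equation}
the minimum being over all random subspaces rooted at $Y$. It is attained by compactness, and a minimizer is called \textit{optimal}.
The coordinate subspace shows that $\Delta(c,Y)\leq1$. If $c$ is itself random, then optimal subspaces are chosen separately for each
outcome of $c$ and are sampled using fresh randomness.
\begin{fact} \label{f-chain}
Let $Y'\subseteq Y\subseteq X$ and let $V$ be a random subspace of $A^X$ rooted at $Y$.
\begin{enumerate}
\item[(i)] If $V$ is a function of $\zeta$ and $U$ is a random subspace of $A^Y$ rooted at $Y'$, then
$\beta(V\circ U)\leq\beta(V)+\E\,\beta(U\,|\,\zeta)$.
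\item[(ii)] For every coloring $c$ of $A^X$ we have $\Delta(c,Y')\leq\beta(V)+\E\,\Delta(c\circ V,Y')$.
\end{enumerate}
\end{fact}
\begin{proof}
Let $u'$ and $u$ have laws $\pi^{Y'}$ and $\pi^Y$ and be independent of everything else. Given $\zeta$, the laws of $V(U(u'))$ and
$V(u)$ are within $\beta(U\,|\,\zeta)$ of each other. Averaging over $\zeta$ gives (i). For (ii), take $\zeta=V$ and let $U$ be
optimal for $c\circ V$.
\end{proof}

\subsection{Insensitive colorings}

Let $a,b\in A$ be distinct. A coloring of $A^X$ is \textit{$(a,b)$-insensitive} if the color of a word does not change when some
letters $a$ are turned into $b$ or conversely. A set is $(a,b)$-insensitive if its indicator function is. If $c$ is
$(a,b)$-insensitive, then so is $c\circ V$ for every subspace $V$. A set is \textit{$b$-simple} if it has the form
$\bigcap_{a\neq b}B_a$ with each $B_a$ being $(a,b)$-insensitive.

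\subsection{Probabilistic preliminaries}

A product measure is hardly affected by altering one block of coordinates chosen at random among many.
\begin{lem} \label{l-block}
Let $\lambda=\prod_{j\in X}\lambda_j$ be a product of probability measures on finite sets in which every point has mass at least $\kappa$.
Let $J_1,\dots,J_\ell\subseteq X$ be pairwise disjoint and of size at most $n$. For $\alpha\in[\ell]$ let $\nu_\alpha$ be the product
of $\prod_{j\notin J_\alpha}\lambda_j$ with an arbitrary probability measure on the coordinates in $J_\alpha$. Then
\[ \Big\|\frac1\ell\sum_{\alpha=1}^\ell\nu_\alpha-\lambda\Big\|\leq(\kappa^n\ell)^{-1/2}. \]
\end{lem}
\begin{proof}
Under $\lambda$ the densities $d\nu_\alpha/d\lambda$ are independent, have mean $1$ and are bounded by $\kappa^{-n}$. So their
average has variance at most $\kappa^{-n}/\ell$.
\end{proof}

\subsection{The Bergelson--Leibman Theorem}

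We use the standard finite form of \cite[Theorem B]{BL}.
\begin{thm}[\cite{BL}] \label{t-bl}
Let $Z\subseteq\zz[d]^s$ be a finite set with $\bz(0)=\mathbf 0$ for all $\bz\in Z$, and let $\delta>0$. There exists $R$ such that
every subset of $[R]^s$ of density at least $\delta$ contains $\{\bv+\bz(d):\bz\in Z\}$ for some $\bv\in\zz^s$ and some $d\geq1$.
\end{thm}
The following counting version is known (compare \cite{BHMP,TZ}). We include the averaging argument, which goes back to
P. Varnavides \cite{Va} and, for polynomials, to \cite{TZ}.
\begin{cor} \label{c-count}
Let $Z$ and $\delta$ be as above, with $\mathbf 0\in Z$ and $|Z|\geq2$. There exists $\eta>0$ such that, if $K$ is large and $N$ is
large in terms of $K$, then for every $E\subseteq\{0,\dots,N-1\}^s$ of density at least $\delta$ there are at least $\eta KN^s$ pairs
$(\bn,d)\in E\times[K]$ with $\bn+\bz(d)\in E$ for all $\bz\in Z$.
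\end{cor}
\begin{proof}
Let $t$ be the largest degree in $Z$. For $\bz=\sum_{e=1}^t\mathbf a_ed^e\in Z$ set
$\tilde\bz=(\mathbf a_ed^e)_{e=1}^t\in\zz[d]^{st}$. Let $R$ be given by Theorem \ref{t-bl} for these maps and $\delta/2$.
For $\bn\in\{0,\dots,N-1\}^s$ and $1\leq g\leq K/R$ define $\phi_{\bn,g}$ on $([R]^s)^t$ by
$\phi_{\bn,g}(\bv)=\bn+\sum_eg^e\bv_e$.

Fix $g$. If $N$ is large, then the average over $\bn$ of the density of $\phi_{\bn,g}^{-1}(E)$ is at least $3\delta/4$. So this density is
at least $\delta/2$ for at least $\delta N^s/4$ values of $\bn$. For each of them we get $\bv\in[R]^{st}$ and $d\geq1$, necessarily
with $d\leq R$, such that
\[ \phi_{\bn,g}(\bv)+\bz(gd)=\phi_{\bn,g}(\bv+\tilde\bz(d))\in E \quad\text{for all }\bz\in Z. \]
The pair $(\phi_{\bn,g}(\bv),gd)$ together with $(\bv,d)$ determines $(\bn,g)$. Hence, for $K\geq R$, we may take
$\eta=\delta/(8R^{st+2})$.
\end{proof}


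\section{Proof of Theorem \ref{t-tile}}

For the induction we need arbitrary alphabets, subspaces of any dimension, and random colorings.
\begin{defn}
Let $(A,\pi)$ be an alphabet and $t\geq1$. A class of colorings of the sets $A^X$ is \emph{$t$-tileable} if for every $r\geq1$ and
$\ee>0$ there exists $M$ with the following property. If $|X|\geq M$ and $c$ is a random $r$-coloring of $A^X$ from the class,
then there is a non-random set $Y\subseteq X$ with $|Y|=t$ and $\E\,\Delta(c,Y)\leq\ee$.
\end{defn}
\begin{prop} \label{p-tile}
For every alphabet and every $t\geq1$, the class of all colorings is $t$-tileable.
\end{prop}
The proof is by induction on $k=|A|$, the case $k=1$ being trivial. Throughout \S 3.1--\S 3.3 we fix an alphabet $(A,\pi)$ with
$k\geq2$ letters, we set $\kappa=\min_a\pi(a)$, and we assume Proposition \ref{p-tile} for all alphabets with $k-1$ letters.

\subsection{Tiling insensitive colorings}

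First we observe that it suffices to deal with lines.
\begin{lem} \label{l-dim}
Let $\mathcal C$ be the class of all colorings, or the class of all $(a,b)$-insensitive colorings. If $\mathcal C$ is $1$-tileable,
then it is $t$-tileable for every $t$.
\end{lem}
\begin{proof}
Suppose that $\mathcal C$ is $(t-1)$-tileable. Split $X$ into $X_1$ and $X_2$, where $|X_1|$ is the bound for dimension $t-1$, for $r$
colors and error $\ee/2$, and $X_2$ is large. The map $\tilde c(x_2)=c(\cdot,x_2)$ is a coloring of $A^{X_2}$ from $\mathcal C$ whose
number of colors is bounded independently of $X_2$. So there is $i\in X_2$ with $\E\,\Delta(\tilde c,\{i\})\leq\ee/2$. Let $L$ be an
optimal line.

Fix a letter $a_0$. Then $c'=c(\cdot,L(a_0))$ is a random $r$-coloring of $A^{X_1}$ from $\mathcal C$, so there is $Y'\subseteq X_1$
of size $t-1$ with $\E\,\Delta(c',Y')\leq\ee/2$. Let $U$ be optimal. The subspace $U\times L$ is rooted at $Y'\cup\{i\}$. The coloring
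$c$ is constant on it whenever $\tilde c\circ L$ and $c'\circ U$ are constant. Given $c$, its bias is at most $\beta(L\,|\,c)$ plus the
mean of $\beta(U\,|\,c,L)$, by Fact \ref{f-chain}. Hence $\E\,\Delta(c,Y'\cup\{i\})\leq\ee$.
\end{proof}
\begin{lem} \label{l-ins}
For distinct $a,b\in A$ the class of $(a,b)$-insensitive colorings is $t$-tileable for every $t$.
\end{lem}
\begin{proof}
By Lemma \ref{l-dim} we may take $t=1$. Let $\bar A$ be the alphabet obtained by merging $a$ and $b$ into one letter of mass
$\pi(a)+\pi(b)$, and write $x\mapsto\bar x$ for the quotient map on letters and on words. A random $(a,b)$-insensitive $r$-coloring
has the form $c(x)=\bar c(\bar x)$. Let $n$ be the bound in the $1$-tileability of $\bar A$ for $r$ and $\ee/2$, and choose $\ell$ with
$(\kappa^n\ell)^{-1/2}\leq\ee/2$.

For every $J\subseteq X$ of size $n$ there is $i(J)\in J$ with $\E\,\Delta(\bar c\circ R_J,\{i(J)\})\leq\ee/2$. If $X$ is large, then
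by Ramsey's Theorem it has a subset of size $2n\ell+1$ on whose $n$-element subsets $J$ the rank of $i(J)$ in $J$ is constant. Let $i$
be the middle element of this subset. We can then choose $J_1,\dots,J_\ell$ such that $i(J_\alpha)=i$ for all $\alpha$ and the sets
$J_\alpha\setminus\{i\}$ are pairwise disjoint. Compose $R_{J_\alpha}$ with an optimal line. By Fact \ref{f-chain}, this gives a random
line $\bar L_\alpha$ of $\bar A^X$, rooted at $i$ and with wildcard set inside $J_\alpha$, such that
\begin{equation} \label{e-bar}
\E\,\beta(\bar L_\alpha\,|\,c)+\pr(\bar c\circ\bar L_\alpha\text{ is not constant})\leq\ee/2.
\end{equation}
Lift $\bar L_\alpha$ to a line $L_\alpha$ of $A^X$ with the same wildcard set, replacing each constant letter independently by one of its
preimages according to the conditional law given by $\pi$. Let $L=L_\alpha$ for a uniformly random $\alpha\in[\ell]$.

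The coloring $c\circ L_\alpha$ is constant whenever $\bar c\circ\bar L_\alpha$ is. So, by \eqref{e-bar}, it is enough to show for each
fixed $c$ that
\begin{equation} \label{e-lift}
\beta(L)\leq\frac1\ell\sum_\alpha\beta(\bar L_\alpha)+\frac\ee2.
\end{equation}
For $x\in A^X$ let $\psi(x)=(x(i),\bar x)$. Let $\mu$ be the law of $\psi$ under $\pi^X$, and let $\lambda_\psi$ be $\pi^X$ conditioned
on the value of $\psi$. The latter is a product measure on the fiber of $\psi$, and all atoms of its factors have mass at least $\kappa$.

Now let $x=L_\alpha(u)$ where $u$ has law $\pi$. Then $\bar x=\bar L_\alpha(\bar u)$, and given $\bar x$ the letter $x(i)=u$ has law $\pi$
conditioned on $\bar u$. Hence the law of $\psi(x)$ is within $\beta(\bar L_\alpha)$ of $\mu$. Given $\psi(x)$, the coordinates of $x$ outside
$J_\alpha$ are distributed as under $\lambda_\psi$ and are independent of those in $J_\alpha$. Thus the conditional law
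$\nu_{\alpha,\psi}$ of $x$ is as in Lemma \ref{l-block}, for the measure $\lambda_\psi$ and the block $J_\alpha\setminus\{i\}$.
(For values of $\psi$ which do not occur, set $\nu_{\alpha,\psi}=\lambda_\psi$.) The law of $x$ is within $\beta(\bar L_\alpha)$ of
$\int\nu_{\alpha,\psi}\,d\mu(\psi)$. By Lemma \ref{l-block}, the average of these measures over $\alpha$ is within $\ee/2$ of
$\int\lambda_\psi\,d\mu(\psi)=\pi^X$. This proves \eqref{e-lift}.
\end{proof}
\begin{cor} \label{c-simple}
For every $t\geq1$ and $\xi>0$ there exists $n$ such that, if $b\in A$, $|J|=n$ and $B$ is a random $b$-simple subset of $A^J$,
then $\E\,\Delta(\mathbf 1_B,Y)\leq\xi$ for some $Y\subseteq J$ of size $t$.
\end{cor}
\begin{proof}
Write $B=B_1\cap\dots\cap B_{k-1}$ with each $B_j$ insensitive. Set $n_{k-1}=t$, and let $n_{j-1}$ be a bound in Lemma \ref{l-ins},
valid for all pairs of letters, for dimension $n_j$, two colors and error $\xi/k$. Let $n=n_0$ and $Y_0=J$. For $j=1,\dots,k-1$ in turn,
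apply that lemma to the random insensitive coloring $\mathbf 1_{B_j}\circ V_1\circ\dots\circ V_{j-1}$ of $A^{Y_{j-1}}$. This gives
$Y_j\subseteq Y_{j-1}$ of size $n_j$ and an optimal subspace $V_j$ rooted at $Y_j$. A coloring which has become constant stays constant
under further compositions, and the biases add by Fact \ref{f-chain}. So $V_1\circ\dots\circ V_{k-1}$ witnesses the claim for $Y=Y_{k-1}$.
\end{proof}

\subsection{The energy increment}

The \textit{energy} of a coloring $c$ of $A^X$ is
\[ \en(c)=\sum_\rho\pi^X\big(c^{-1}(\rho)\big)^2\in(0,1]. \]
\begin{lem} \label{l-dich}
For every $r\geq1$ and $0<\ee\leq1$ there exists $\gamma>0$ with the following property. Let $t\geq1$ and $\xi>0$, let $X$ be sufficiently
large in terms of $r,\ee,t,\xi$, and let $c$ be a random $r$-coloring of $A^X$. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] We have $\E\,\Delta(c,\{\min X\})\leq\ee$.
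\item[(ii)] There are a set $Y\subseteq X$ of size $t$ and a random subspace $V$ rooted at $Y$, jointly distributed with $c$, such that
$\E\,\beta(V\,|\,c)\leq2\xi$ and $\E\,\en(c\circ V)\geq\E\,\en(c)+\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
Set
\[ \tau=\frac{\ee}{6r},\qquad \eta=\frac{\ee\tau^{k-1}}{6kr},\qquad \gamma=\frac{(\kappa\eta)^2}{8}. \]
We may assume that $\xi\leq\gamma/4$; in particular, $\xi\leq\ee/6$ and $\xi\leq\kappa\eta/2$. Let $n$ be given by Corollary \ref{c-simple}
for $t$ and $\xi$, and choose $\ell$ with $(\kappa^n\ell)^{-1/2}\leq\xi/k$. Let $i=\min X$ and $X'=X\setminus\{i\}$. If $|X|>k\ell n$,
then we can fix pairwise disjoint sets $J_{b,\alpha}\subseteq X'$ of size $n$, for $b\in A$ and $\alpha\in[\ell]$.

We define a random line $L$ which is independent of $c$. Choose $x\in A^{X'}$ with law $\pi^{X'}$ and, for each $b\in A$, a uniform
$\alpha_b\in[\ell]$, all independently. Write $J_b=J_{b,\alpha_b}$. The wildcard set of $L$ is
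\[ \{i\}\cup\bigcup_{b\in A}\{j\in J_b:x(j)=b\}, \]
and elsewhere $L$ agrees with $x$. This line has two properties.
\begin{enumerate}
\item[(P1)] For every $a\in A$ the law of the restriction of $L(a)$ to $X'$ is within $\xi$ of $\pi^{X'}$. In particular, $\beta(L)\leq\xi$.
\item[(P2)] Fix $b\in A$, and let $\zeta$ record all the indices $\alpha_a$ and the restriction of $x$ to $X'\setminus J_b$. Given $\zeta$,
the restriction $y$ of $x$ to $J_b$ has law $\pi^{J_b}$, and the words $L(a)$ are determined outside $J_b$. On $J_b$ the word $L(b)$ is equal to $y$,
while for $a\neq b$ the word $L(a)$ is an $(a,b)$-insensitive function of $y$.
\end{enumerate}
For (P1), note that the restrictions of $L(a)$ to the $k$ sets $\bigcup_\alpha J_{b,\alpha}$ and to the rest of $X'$ are independent, and apply
Lemma \ref{l-block} to each of these $k$ sets. For (P2), note that on $J_b$ the word $L(a)$ is obtained from $y$ by turning every $b$ into $a$.

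For a color $\rho$ let $C_\rho=c^{-1}(\rho)$, $\delta_\rho=\pi^X(C_\rho)$ and $f_\rho=\mathbf 1_{C_\rho}-\delta_\rho$. For $b\in A$ define
\begin{equation} \label{e-unif}
\Lambda_{b,\rho}(c)=\max\Big|\E_L\Big[f_\rho(L(b))\prod_{a\neq b}\mathbf 1_{G_a}(L(a))\Big]\Big|,
\end{equation}
where the maximum is over all sets $G_a\subseteq A^X$ $(a\neq b)$.
\medskip

\noindent\textsc{Case 1}: \textit{$\E\,\Lambda_{b,\rho}(c)\leq\eta$ for all $b$ and $\rho$.} Fix an outcome of $c$. Call $\rho$
\textit{heavy} if $\delta_\rho\geq\tau$, and consider the weight
\[ w(L)=\sum_{\rho\text{ heavy}}\delta_\rho^{1-k}\prod_{b\in A}\mathbf 1_{C_\rho}(L(b)), \]
which vanishes unless $L$ is monochromatic. Let $G\subseteq A^X$ and $a\in A$. Replacing the factors $\mathbf 1_{C_\rho}(L(b))$ with
$b\neq a$ by $\delta_\rho$, one at a time, we get
\[ \Big|\E_L\Big[\mathbf 1_G(L(a))\prod_{b\in A}\mathbf 1_{C_\rho}(L(b))\Big]-\delta_\rho^{k-1}\,\pr\big(L(a)\in G\cap C_\rho\big)\Big|
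\leq\sum_b\Lambda_{b,\rho}(c). \]
Multiply by $\pi(a)\delta_\rho^{1-k}$ and sum over $a$ and over the heavy colors. The remaining colors have total measure at most
$r\tau$, and $\beta(L)\leq\xi$. So, if $u$ is an independent letter with law $\pi$, then
\[ \big|\E[w(L)\mathbf 1_G(L(u))]-\pi^X(G)\big|\leq e(c):=\tau^{1-k}\sum_{b,\rho}\Lambda_{b,\rho}(c)+\xi+r\tau. \]
Taking $G=A^X$ gives $|\E\,w(L)-1|\leq e(c)$. If $\E\,w(L)>0$, we multiply the law of $L$ by $w/\E\,w(L)$ and obtain a random monochromatic
line rooted at $i$ with bias at most $2e(c)$. If $\E\,w(L)=0$, then $e(c)\geq1$. In both cases $\Delta(c,\{i\})\leq2e(c)$. Since
$\E\,e(c)\leq\ee/2$, alternative (i) holds.
\medskip

\noindent\textsc{Case 2}: \textit{$\E\,\Lambda_{b,\rho}(c)>\eta$ for some $b$ and $\rho$.} For each outcome of $c$ choose sets $G_a$ attaining
the maximum in \eqref{e-unif}. With $\zeta$ and $y$ as in (P2), the set
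\[ B=B(c,\zeta)=\{y\in A^{J_b}:L(a)\in G_a\text{ for all }a\neq b\} \]
is $b$-simple, and
\[ \E_{c,\zeta}\big|\E_y[f_\rho(L(b))\mathbf 1_B(y)]\big|>\eta. \]
From now on we condition on a value of $\alpha_b$ for which this inequality persists, so that $J=J_b$ is not random. This does not affect
the law of $L(b)$, because $L(b)$ does not depend on $\alpha_b$.

Let $u_0$ be a new independent letter with law $\pi$, and let $V_0(y)$ be the word $L(b)$ with its letter at position $i$ replaced by $u_0$.
Then $V_0$ is a random subspace rooted at $J$. It is a function of $(\zeta,u_0)$, and $\beta(V_0)\leq\xi$ by (P1). Restricting to the event
$u_0=b$ we see that
\begin{equation} \label{e-corr}
\E_{c,\zeta,u_0}\big|\E_y[f_\rho(V_0(y))\mathbf 1_B(y)]\big|\geq\kappa\eta.
\end{equation}
By the choice of $n$, there is $Y\subseteq J$ of size $t$ with $\E\,\Delta(\mathbf 1_B,Y)\leq\xi$. Let $U$ be optimal for $\mathbf 1_B$ and
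set $V=V_0\circ U$. Fact \ref{f-chain} gives $\E\,\beta(V\,|\,c)\leq2\xi$.

For every color $\sigma$ let $\delta'_\sigma=\pi^Y(V^{-1}(C_\sigma))$. The function $(f_\rho\circ V_0)\mathbf 1_B$ takes values in
$[-\delta_\rho,1-\delta_\rho]$. So replacing $y$ by a random point of the random subspace $U$ changes the inner expectation in \eqref{e-corr}
by at most $\beta(U\,|\,B)$. If $\mathbf 1_B\circ U$ is constant, then the mean of this function on $U$ is either $0$ or
$\delta'_\rho-\delta_\rho$; otherwise it is at most $1$ in absolute value. It follows that
\[ \E|\delta'_\rho-\delta_\rho|\geq\kappa\eta-\xi\geq\kappa\eta/2. \]
Finally,
\[ \en(c\circ V)-\en(c)=\sum_\sigma(\delta'_\sigma-\delta_\sigma)^2+2\sum_\sigma\delta_\sigma(\delta'_\sigma-\delta_\sigma), \]
and $|\E[\delta'_\sigma\,|\,c]-\delta_\sigma|\leq\beta(V\,|\,c)$ for every $\sigma$. The expected increment is therefore at least
$(\kappa\eta/2)^2-4\xi\geq\gamma$, and alternative (ii) holds.
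\end{proof}

\subsection{Proof of Proposition \ref{p-tile}}

Fix $r$ and $0<\ee\leq1$, let $\gamma$ be given by Lemma \ref{l-dich}, and set $j_0=\lceil1/\gamma\rceil$ and $\xi=\ee/(2j_0)$.
We claim that for every $j\geq0$ there exists $M_j\geq1$ such that, if $|X|\geq M_j$ and $c$ is a random $r$-coloring of $A^X$ with
$\E\,\en(c)>1-j\gamma$, then $\E\,\Delta(c,\{i\})\leq\ee+2j\xi$ for some $i\in X$.

For $j=0$ the claim is vacuous. To pass from $j$ to $j+1$, apply Lemma \ref{l-dich} with $t=M_j$. In case (i) we are done. In case (ii) the
claim for $j$ applies to the random coloring $c\circ V$ of $A^Y$ and gives some $i\in Y$. By Fact \ref{f-chain},
\[ \E\,\Delta(c,\{i\})\leq\E\,\beta(V\,|\,c)+\E\,\Delta(c\circ V,\{i\})\leq\ee+2(j+1)\xi. \]
For $j=j_0$ the assumption on the energy always holds, and the bound is $2\ee$. Hence the class of all colorings is $1$-tileable, and
Lemma \ref{l-dim} completes the induction. \qed

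\subsection{Proof of Theorem \ref{t-tile}}

Let $M$ be the bound in the $1$-tileability of $[k]$ for $r$ and $\ee$. Given an $r$-coloring $c$ of $[k]^X$, let $J$ be the set of all
$i\in X$ with $\Delta(c,\{i\})>\ee$. If $|J|\geq M$, then some $i\in J$ satisfies $\E\,\Delta(c\circ R_J,\{i\})\leq\ee$, and so
$\Delta(c,\{i\})\leq\ee$ by Fact \ref{f-chain}. This is a contradiction. Hence $|J|<M$, which proves the theorem. \qed
\medskip

Since defects are at most $1$, the same argument with $\ee/2$ in place of $\ee$ gives the form which is used below.
\begin{cor} \label{c-avg}
For all $k,r\geq1$ and $\ee>0$ there exists $M$ such that, if $|H|=M$, then every $r$-coloring $\chi$ of $[k]^H$ satisfies
$\frac1M\sum_{h\in H}\Delta(\chi,\{h\})\leq\ee$.
\end{cor}


\section{Proof of Theorem \ref{t-ae}}

The idea is the following. Keep one level of a progression fixed and decrease the step slightly. The lower levels then move to the right,
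through many disjoint copies of themselves. We regard each copy as one coordinate over a larger alphabet, and Corollary \ref{c-avg} takes
care of the fixed level for most copies. The price is that the other levels, in all their copies, must have been dealt with beforehand.
So we prove a statement about arbitrary finite families of polynomials.

\subsection{Polynomial systems}

Fix $k,r$ and $s$. Given $N$, order $X=[s]\times\{0,\dots,N-1\}$ lexicographically, call $\{j\}\times\{0,\dots,N-1\}$ its $j$-th
\textit{row}, and identify $[k]^X$ with $([k]^N)^s$. An $r$-coloring $c$ of $([k]^{<N})^s$ gives colorings of $[k]^X$ by
\[ c_{\bl}(x_1,\dots,x_s)=c(x_1|l_1,\dots,x_s|l_s),\qquad \bl\in\{0,\dots,N-1\}^s. \]
For all other $\bl\in\zz^s$ let $c_{\bl}$ be constant. Thus $c_{\bl}$ never depends on a coordinate $(j,l)$ with $l\geq l_j$.

A \textit{system} is a pair $(Z,P)$ of finite sets $Z\subseteq\zz[d]^s$ and $P\subseteq[s]\times\zz[d]$. When $s=1$ we also require that
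every member of $Z$ is bounded above on $\nn$. The members of $P$ are called \textit{variables}. A variable $p=(j,f)$ is \textit{tied} to
$\bz=(z_1,\dots,z_s)$ if $f-z_j$ is constant. Its \textit{exponent} $e(p)$ is defined as follows.
\begin{enumerate}
\item[(a)] If $s=1$, then $e(p)=\deg f$ when $f(d)\to-\infty$ as $d\to\infty$, and $e(p)=0$ otherwise.
\item[(b)] If $s\geq2$, then $e(p)$ is the largest degree among the polynomials $z_j$ with $\bz\in Z$ and the polynomials $f'$ with $(j,f')\in P$.
\end{enumerate}
The exponents are needed only in order to obtain Carlson--Simpson trees.

Let $\Omega=\{0,\dots,N-1\}^s\times[K]$. For $\omega=(\bn,d)$ we write
\[ \omega(\bz)=\bn+\bz(d)\qquad\text{and}\qquad\omega(j,f)=(j,n_j+f(d)). \]
We call $\omega\in\Omega$ \textit{proper} if it maps $P$ injectively into $X$. In this case a subspace $V$ of $[k]^X$ rooted at $\omega(P)$ is
viewed as a map on $[k]^P$. Such a subspace is
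\begin{enumerate}
\item[--] \textit{$C$-narrow} if the wildcard set of every $p=(j,f)\in P$ lies in the $j$-th row and has diameter at most $Cd^{e(p)-1}$;
\item[--] \textit{good} if, for every $\bz\in Z$, the coloring $c_{\omega(\bz)}\circ V$ depends only on the variables tied to $\bz$.
\end{enumerate}
For proper $\omega$ let
\[ \Gamma_{Z,P,C}(\omega)=\min_V\big(\beta(V)+\pr(V\text{ is not good})\big), \]
where $V$ ranges over the random $C$-narrow subspaces rooted at $\omega(P)$. The coordinate subspace shows that this is at most $1$.
If $\omega$ is not proper, set $\Gamma_{Z,P,C}(\omega)=1$.

Below, ``for large $K$ and $N$'' means for all sufficiently large $K$ and all $N$ which are sufficiently large in terms of $K$, with
thresholds that do not depend on $c$. For large $K$ and $N$ the proportion of improper $\omega$ is as small as we please, because distinct
polynomials agree at finitely many points.
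\begin{prop} \label{p-pet}
For every system $(Z,P)$ and every $\ee>0$ there exists $C>0$ such that, for large $K$ and $N$ and for every $r$-coloring $c$,
\[ \E_{\omega\in\Omega}\,\Gamma_{Z,P,C}(\omega)\leq\ee. \]
\end{prop}

\subsection{Proof of Proposition \ref{p-pet}}

For $e\geq1$ let $w_e$ be the number of distinct leading coefficients (vectors in $\zz^s$) among the members of $Z$ of degree $e$. Let $w_0=1$
if $Z$ has a constant member, and $w_0=0$ otherwise. The \textit{weight} of $Z$ is $(w_0,w_1,\dots)$. As in \cite{Be,BL}, two weights are
compared at the largest index where they differ. This is a well-ordering, and we use induction on the weight.

If $Z=\varnothing$, then $\Gamma_{Z,P,C}(\omega)=0$ for every proper $\omega$ and we are done. So let $Z\neq\varnothing$. It suffices to obtain
the bound $3\ee$.
\medskip

\noindent\textsc{Step 1}: \textit{the derived system.} Choose $\bz\in Z$ of least degree. If $s=1$, we choose the member of $Z$ which is
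eventually the largest; it has least degree, since every non-constant member of $Z$ has negative leading coefficient. Let $Z_0$ be the set of
all $\bz'\in Z$ for which $\bz'-\bz$ is constant. Split $P$ into $P_-$, $P_0$ and $P_+$, according to whether $f-z_j$ tends to $-\infty$,
is constant, or tends to $+\infty$.

Let $M$ be given by Corollary \ref{c-avg} for the alphabet $B=[k]^{P_-}$, for $r^{|Z|k^{|P|}}$ colors and for $\ee$. For $h\in\zz$ set
\[ (\sigma_h\bz')(d)=(\bz'-\bz)(d-h)\qquad\text{and}\qquad\sigma_h(j,f)=\big(j,(f-z_j)(d-h)\big). \]
On $P_0$ and on $Z_0$ the map $\sigma_h$ does not depend on $h$. We take $H=\{g,2g,\dots,Mg\}$, with $g$ so large that the following hold.
\begin{enumerate}
\item[(H1)] The map $(h,p)\mapsto\sigma_hp$ is injective on $H\times(P_-\cup P_+)$.
\item[(H2)] If $h,h'\in H$, $p\in P$, $\bz'\in Z$ and $\sigma_{h'}p$ is tied to $\sigma_h\bz'$, then $p$ is tied to $\bz'$.
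\end{enumerate}
To see that this is possible, let $F,G\in\zz[d]$. If $F$ is not constant, then $F(d-h)=G(d)$ for at most one $h$. If $F-G$ is not constant,
then $F(d-h)-G(d)$ is constant for at most one $h$; for two such values would force $\deg F\leq1$, and then $F-G$ would be constant. So (H1)
and (H2) hold once the non-zero differences of elements of $H$ avoid a finite set.

Define
\[ Z'=\bigcup_{h\in H}\sigma_h(Z\setminus Z_0)\qquad\text{and}\qquad P'=\bigcup_{h\in H}\sigma_hP. \]
If $s=1$, then all members of $Z'$ tend to $-\infty$, so $(Z',P')$ is a system. Passing from $Z$ to $Z'$ leaves $w_e$ unchanged for $e>\deg\bz$
and lowers $w_{\deg\bz}$ by one. Hence the inductive assumption gives a constant $C'$ for $(Z',P')$ and $\ee$.

Write $e'$ for the exponents in $(Z',P')$. For $p=(j,f)\in P$ and $h\in H$ we have
\begin{equation} \label{e-exp}
e'(\sigma_hp)\leq e(p),\qquad\text{and}\qquad\deg(f-z_j)\leq e(p)\ \text{ if }p\in P_-.
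\end{equation}
This is clear if $s\geq2$. Let $s=1$. If $p\notin P_-$, then $e'(\sigma_hp)=0$. If $p\in P_-$, then $f$ is the sum of $f-z_1$, which tends
to $-\infty$, and of $z_1$, which is bounded above. Thus $f\to-\infty$ and $\deg f\geq\deg(f-z_1)$, and \eqref{e-exp} follows.
\medskip

\noindent\textsc{Step 2}: \textit{the change of parameters.} For $\omega=(\bn,d)$ and $h\in H$ let
\[ \omega_h=(\bn-\bz(d-h),\,d-h). \]
The map $\omega\mapsto\omega_h$ is injective, and
\begin{equation} \label{e-omega}
\omega_h(\bz')=\omega(\sigma_h\bz')\qquad\text{and}\qquad\omega_h(p)=\omega(\sigma_hp)
\end{equation}
for all $\bz'\in Z$ and $p\in P$. Choose $d_0\geq2Mg$ such that the following hold for every $d\geq d_0$.
\begin{enumerate}
\item[(D1)] If $(j,f)\in P_-$, then $h\mapsto(f-z_j)(d-h)$ is strictly increasing on $H$.
\item[(D2)] If $(j,f)\in P_+$, $h\in H$ and $\bz'\in Z_0$, then $(f-z_j)(d-h)$ is at least the constant $z'_j-z_j$.
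\end{enumerate}
Let $\Omega'$ consist of those $\omega\in\Omega$ which are proper for $(Z',P')$, have $d\geq d_0$, and satisfy $\omega_h\in\Omega$ for all
$h\in H$. For large $K$ and $N$ we have $|\Omega'|\geq(1-\ee)|\Omega|$. By \eqref{e-omega}, if $\omega\in\Omega'$, then every $\omega_h$ is
proper for $(Z,P)$.

We will find $C$, independent of $c,K$ and $N$, such that
\begin{equation} \label{e-step}
\frac1M\sum_{h\in H}\Gamma_{Z,P,C}(\omega_h)\leq\Gamma_{Z',P',C'}(\omega)+\ee\qquad\text{for every }\omega\in\Omega'.
\end{equation}
This is enough. Indeed, by injectivity, for each $h$ we have
\[ \sum_{\omega\in\Omega}\Gamma_{Z,P,C}(\omega)\leq\ee|\Omega|+\sum_{\omega\in\Omega'}\Gamma_{Z,P,C}(\omega_h), \]
and averaging over $h$ gives the bound $3\ee|\Omega|$.
\medskip

\noindent\textsc{Step 3}: \textit{the subspaces.} Fix $\omega\in\Omega'$ and a random subspace $V'$ which attains $\Gamma_{Z',P',C'}(\omega)$.
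By (H1) we may identify its domain $[k]^{P'}$ with
\[ [k]^{P_0}\times B^H\times([k]^{P_+})^H, \]
and we write its elements as $(u_0,y,y_+)$.

Let $\bz'\in Z_0$. The vector $\bl(\bz')=\omega_h(\bz')$ does not depend on $h$. By (D2), the wildcard sets of the variables in $y_+$ lie in
the part of $X$ which is not read by $c_{\bl(\bz')}$. Hence, for each outcome of $V'$, the rule
\[ \chi(y)=\Big(c_{\bl(\bz')}\big(V'(u_0,y,y_+)\big):\ \bz'\in Z_0,\ u_0\in[k]^{P_0}\Big) \]
defines a coloring of $B^H$ which does not depend on $y_+$. For $h\in H$ let $L_h$ be an optimal line of $B^H$ for $\chi$, rooted at $h$. Define
$U_h:[k]^P\to[k]^{P'}$ by
\[ U_h(u_0,u_-,u_+)=\big(u_0,\,L_h(u_-),\,R_{\{h\}}(u_+)\big), \]
where $R_{\{h\}}$ is an independent coordinate line of $([k]^{P_+})^H$.

Let $W\subseteq H$ be the wildcard set of $L_h$. A variable $p\in P_-$ occupies the positions $\omega(\sigma_{h'}p)$ with $h'\in W$. As
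$\min W=h$, the first of them is $\omega(\sigma_hp)=\omega_h(p)$, by (D1). A variable $p\notin P_-$ occupies only the position $\omega_h(p)$.
Thus $U_h$ is a random subspace of $[k]^{\omega(P')}$ rooted at $\omega_h(P)$, and $\beta(U_h\,|\,V')=\beta(L_h\,|\,V')$. We set
\[ V_h=V'\circ U_h. \]

\noindent\textsc{Step 4}: \textit{verification of \eqref{e-step}.} First we check that $V_h$ is narrow. The wildcard set of $p=(j,f)$ in $V_h$
is a union of wildcard sets of variables $\sigma_{h'}p$ in $V'$. By \eqref{e-exp}, each of these lies in the $j$-th row and has diameter at most
$C'd^{e(p)-1}$. If $p\notin P_-$, there is only one of them. If $p\in P_-$, their least elements are within
\[ (f-z_j)(d-Mg)-(f-z_j)(d-g)=O\big(d^{\deg(f-z_j)-1}\big)=O\big(d^{e(p)-1}\big) \]
of each other. Since $d/2\leq d-h\leq d$, the subspace $V_h$ is $C$-narrow at $\omega_h$ for a constant $C$ which depends only on $Z,P,H$ and $C'$.

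Next suppose that $V'$ is good and that $\chi\circ L_h$ is constant. We claim that $V_h$ is good at $\omega_h$. If $\bz'\in Z_0$, then
$c_{\omega_h(\bz')}\circ V_h$ depends only on $u_0$, by the definition of $\chi$, and the variables in $P_0$ are tied to $\bz'$. If
$\bz'\notin Z_0$, then $\sigma_h\bz'\in Z'$. By \eqref{e-omega}, the coloring $c_{\omega_h(\bz')}\circ V'$ depends only on the variables
$\sigma_{h'}p$ which are tied to $\sigma_h\bz'$. The letter of $U_h(u)$ at such a variable is either a constant or $u(p)$, and $p$ is tied to
$\bz'$ by (H2). The claim follows.

By the claim and Fact \ref{f-chain},
\[ \Gamma_{Z,P,C}(\omega_h)\leq\beta(V')+\pr(V'\text{ is not good})+\E\,\Delta(\chi,\{h\}). \]
Averaging over $h\in H$ and recalling the choice of $M$, we obtain \eqref{e-step}. \qed

\subsection{Proof of Theorem \ref{t-ae}}

Write $\bq_j=(q_{j,1},\dots,q_{j,m})$. For $0\leq i\leq m$ set $f_{j,i}=-(q_{j,i+1}+\dots+q_{j,m})$, so that $f_{j,m}=0$. Consider the system
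\begin{equation} \label{e-Z}
Z=\{(f_{1,i_1},\dots,f_{s,i_s}):0\leq i_1,\dots,i_s\leq m\},\quad P=\{(j,f_{j,i}):j\in[s],\ i<m\},
\end{equation}
and let $C$ be given by Proposition \ref{p-pet} for $\ee/2$. If the tuple of patterns is regular, then $e(j,f_{j,i})=\deg q_{j,i+1}$, both
for $s=1$ and for $s\geq2$. So for all sufficiently large $d$ the numbers $q_{j,i}(d)$ are positive and, in the regular case,
\begin{equation} \label{e-gap}
Cd^{e(j,f_{j,i})-1}<q_{j,i+1}(d)\qquad\text{for all }j\in[s]\text{ and }i<m.
\end{equation}
If $K$ is large, then the remaining values of $d$ have probability at most $\ee/2$, and we discard them.

Let $\omega=(\bn,d)$ be proper, and let $G_\omega\subseteq[k]^X$ be the union of the images of all good $C$-narrow subspaces rooted at
$\omega(P)$. If $V$ attains $\Gamma_{Z,P,C}(\omega)$, then $G_\omega$ has measure at least
$\pr(V\text{ is good})-\beta(V)=1-\Gamma_{Z,P,C}(\omega)$. Hence, with probability at least $1-\ee$, the step $d$ is not discarded, $\omega$ is
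proper, and $x=(x_1,\dots,x_s)$ lies in the image of a good $C$-narrow subspace $V$.

The wildcard sets of $V$ respect the rows. So the first $n_j$ positions of the $j$-th row of $V$ form a word with variables $v_0,\dots,v_{m-1}$,
where $v_i$ first occurs at $n_j+f_{j,i}(d)$. Let $S_j$ be the parameter tree of this word. Properties (i) and (ii) are clear. In the regular
case $S_j$ is a Carlson--Simpson tree, by \eqref{e-gap}.

Let $\bz=(f_{1,i_1},\dots,f_{s,i_s})$. The only variables tied to $\bz$ are the $(j,f_{j,i_j})$ with $i_j<m$. Their wildcard sets start at
$(j,n_j+f_{j,i_j}(d))$, so they are not read by $c_{\omega(\bz)}$. As $V$ is good, $c_{\omega(\bz)}\circ V$ is constant. This is (iii). \qed


\section{Proof of Theorem \ref{t-main} and its consequences}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $Z$ be as in \eqref{e-Z}, and let $\eta$ be given by Corollary \ref{c-count} for $Z$ and $\delta/2$. Fix $K$ large enough for that
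corollary and for Theorem \ref{t-ae} with $r=2$ and $\ee=\delta\eta/4$. Let $N$ be large in terms of $K$.

For $x\in([k]^N)^s$ let $E_x$ be the set of all $\bl\in\{0,\dots,N-1\}^s$ with $(x_1|l_1,\dots,x_s|l_s)\in D$. The mean density of $E_x$ is
the measure of $D$. So $E_x$ has density at least $\delta/2$ with probability at least $\delta/2$. Consequently, a random triple $(x,\bn,d)$
satisfies
\begin{equation} \label{e-branch}
\bn+\bz(d)\in E_x\qquad\text{for every }\bz\in Z
\end{equation}
with probability at least $\delta\eta/2>\ee$. Hence some triple satisfies both \eqref{e-branch} and the conclusion of Theorem \ref{t-ae} for
$c=\mathbf 1_D$. Each set $S_1(i_1)\times\dots\times S_s(i_s)$ meets $D$, by (i), (ii) and \eqref{e-branch}. By (iii) it is contained in $D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-hl}]
Let $A=[b_1]\times\dots\times[b_t]$ and identify $A^n$ with $[b_1]^n\times\dots\times[b_t]^n$. Theorem \ref{t-main} with $s=1$ and $k=|A|$ gives
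a parameter tree $S\subseteq D$ over $A$ whose level set is a $\bq$-progression. Projecting the constant letters of its defining word to
$[b_j]$ gives a parameter tree $S_j$ over $[b_j]$ with the same level set. The variables range over all of $A$, and so
$S(i)=S_1(i)\times\dots\times S_t(i)$ for every $i$. By \S 2.1, each $S_j$ is a strong subtree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-ev}]
Let $N$ be large enough for Theorem \ref{t-main} with $s=1$ and $\delta=\ee/2$. The random set $D=\{t:A_t\text{ occurs}\}$ satisfies
$\E\,\dd_N(D)\geq\ee$. So with probability at least $\ee/2$ it has measure at least $\ee/2$, and then it contains a tree of the required kind.
There are at most $2^{k^N}$ such trees, and we may take $\theta=\ee\,2^{-k^N-1}$.
\end{proof}

To prove Theorem \ref{t-inf} we iterate the finite result, following the general plan of \cite{DKT5}. Write
$\bar\dd(D)=\limsup_N\dd_N(D)$.
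\begin{lem} \label{l-inf}
Let $\bar\dd(D)>0$ and let $\bq$ be a regular pattern. Then there is a Carlson--Simpson tree $S\subseteq D$ such that $L(S)$ is a
$\bq$-progression and
\[ \bar\dd\big(\{y:t\con y\in D\text{ for every }t\in S\}\big)>0. \]
\end{lem}
\begin{proof}
Let $\delta=\bar\dd(D)$. On $[k]^{\nn}$, with the uniform product measure, consider the functions $F_N(x)=\frac1N\sum_{n<N}\mathbf 1_D(x|n)$.
There is an infinite set $I\subseteq\nn$ along which $\int F_N\to\delta$ and $F_N$ converges weakly in $L^2$ to some $F$. Then
$\langle F_N,F\rangle\to\|F\|_2^2\geq\delta^2$ along $I$. Fix $N\in I$ which satisfies $\langle F_N,F\rangle>\delta^2/2$ and is large enough
for Theorem \ref{t-main} with the pattern $\bq$ and density $\delta^2/4$.

For a word $y$ let $D_y=\{t\in D\cap[k]^{<N}:t\con y\in D\}$. If $y$ has law $\dd_M$, then
\[ \E_y\,\dd_N(D_y)=\frac1{NM}\sum_{n<N}\sum_{n'<M}\int\mathbf 1_D(x|n)\,\mathbf 1_D(x|(n+n'))\,dx\geq\langle F_N,F_M\rangle-\frac NM. \]
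For all large $M\in I$ this is at least $\delta^2/2$. So the words $y$ with $\dd_N(D_y)\geq\delta^2/4$ have $\dd_M$-measure at least
$\delta^2/4$. For each of them $D_y$ contains a Carlson--Simpson tree whose level set is a $\bq$-progression. There are finitely many such
trees in $[k]^{<N}$, so one of them, $S$, satisfies $\bar\dd(\{y:S\subseteq D_y\})>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-inf}]
Let $\bq_j$ have length $m_j$, and let $\bq_j^+$ be the regular pattern obtained by appending the polynomial $d$ to it. Start with $D_1=D$.
Given $D_j$ with $\bar\dd(D_j)>0$, Lemma \ref{l-inf} gives a Carlson--Simpson tree $S_j\subseteq D_j$ whose level set is a
$\bq_j^+$-progression and for which
\[ D_{j+1}=\{y:t\con y\in D_j\text{ for every }t\in S_j\} \]
satisfies $\bar\dd(D_{j+1})>0$. Let $S_j$ be generated, as in \eqref{e-cs}, by $t^j,w^j_0,\dots,w^j_{m_j}$. Consider the infinite
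Carlson--Simpson tree generated by
\[ t^1,\quad w^1_0,\dots,w^1_{m_1-1},\ w^1_{m_1}\con t^2,\quad w^2_0,\dots,w^2_{m_2-1},\ w^2_{m_2}\con t^3,\quad\dots \]
Its nodes are the words $y_1\con\cdots\con y_j$ where $y_i$ is in the top level of $S_i$ for $i<j$, and $y_j$ is in one of the other levels of
$S_j$. By the definition of the sets $D_i$, all these words belong to $D$. For fixed $j$ their lengths form a translate of the first $m_j+1$
elements of $L(S_j)$, which is a $\bq_j$-progression.
\end{proof}

We have made no attempt to estimate the thresholds for $N$ or the constant $\theta$. The nested inductions of \S 3 and \S 4 would give very
weak bounds, and finding reasonable ones remains open.


\section{Appendix}

Here we prove Proposition \ref{p-sharp}. As $\bq$ is not regular, there is $i\in[m-1]$ with $\deg q_i<\deg q_{i+1}$. Write $f=q_i$ and
$g=q_{i+1}$. Let $Q$ be the set of all $d\geq1$ with $f(d)\geq1$ and $g(d)\geq1$, and for $d\in Q$ let $I_d=[g(d),g(d)+f(d)]$.

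Since $\deg f<\deg g$, there is an integer $C$ such that $g(d+C)>g(d)+f(d)$ for all large $d$. Hence $Q$ can be partitioned into finitely many
sets $Q_1,\dots,Q_R$ such that, for each $\rho$, the intervals $I_d$ with $d\in Q_\rho$ are pairwise disjoint. (Use residue classes modulo $C$
for large $d$, and singletons for the rest.) For a word $x$ of length $n$ let $\chi_\rho(x)$ be the parity of the number of $d\in Q_\rho$ with
\begin{equation} \label{e-par}
f(d)+g(d)\leq n\qquad\text{and}\qquad x\big(n-g(d)-f(d)\big)=x\big(n-g(d)\big)=1.
\end{equation}
We color $x$ by $(\chi_1(x),\dots,\chi_R(x))$.

Let $S$ be a Carlson--Simpson tree whose level set $\{l_0<\dots<l_m\}$ is a $\bq$-progression with step $d$, and let $d\in Q_\rho$. Set
$n=l_{i+1}$, so that $l_i=n-g(d)$ and $l_{i-1}=n-g(d)-f(d)$. Consider the four words of $S(i+1)$ obtained by substituting $1$ or $2$ for each of
$v_{i-1}$ and $v_i$, and $1$ for all other variables. The step $d$ satisfies \eqref{e-par} for exactly one of them.

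Suppose that $d'\in Q_\rho$ satisfies \eqref{e-par} for an odd number of the four words. Then the condition depends on both variables. All
occurrences of $v_{i-1}$ precede those of $v_i$, so the position $n-g(d')-f(d')$ carries $v_{i-1}$ and lies in $[l_{i-1},l_i)$. This gives
$g(d')+f(d')\in I_d\cap I_{d'}$, and therefore $d'=d$.

It follows that the sum of $\chi_\rho$ over the four words is odd, so $S$ is not monochromatic. \qed


\end{document}
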